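\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\oa}{oa}
\DeclareMathOperator{\joa}{joa}

\begin{document}

\title[Contractive projections and the diagonal]{Contractive projections and the diagonal of an operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Tomiyama, Choi--Effros, Effros--St{\o}rmer and Sakai have known versions for nonselfadjoint operator algebras, which assume complete contractivity or an operator space predual. We prove them from the norm alone, under nondegeneracy conditions on the selfadjoint part of the algebra. For instance, if an approximately unital operator algebra $B$ is prime and has a nonscalar selfadjoint element, then every contractive projection onto $B$ is a conditional expectation, and every Banach space predual makes $B$ a weak* closed operator algebra. A real positive contractive projection on a unital Jordan operator algebra is a Jordan conditional expectation, and its range is a Jordan operator algebra, whenever the diagonal of the range has no one-dimensional or spin factor quotient. This condition on the diagonal is best possible. With no condition on the diagonal, the Choi--Effros theorem holds for real positive $2$-contractive projections.
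\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a complex Hilbert space. A norm closed subspace of $B(H)$ is an {\em operator algebra} if it is closed under products, and a {\em Jordan operator algebra} if it is closed under $a \circ b = \frac12(ab+ba)$. Neither kind of algebra need be selfadjoint, and we call $\Delta(A) = A \cap A^*$ the {\em diagonal} of $A$. This paper is about contractive projections, that is, idempotent linear contractions, on such algebras.

In the selfadjoint case the norm determines everything. Tomiyama \cite{Tom} proved that a contractive projection onto a $C^*$-subalgebra is a bimodule map. From this he deduced Sakai's theorem \cite{Sak}, that a $C^*$-algebra with a Banach space predual is a von Neumann algebra. The range of a unital completely positive projection $P$ is a $C^*$-algebra in the product $P(xy)$ \cite{CE}. If $P$ is only positive then the range is a $JC^*$-algebra in the product $P(x \circ y)$ \cite{ES}. Each of these results has a nonselfadjoint version if one assumes that the projection is completely contractive, or that the predual is an operator space predual: see \cite[Proposition 5.1]{BL} and \cite{BNp,BNj} for projections, and \cite{LM,Bmd,BM1} for preduals.

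Whether the matrix norms are really needed was asked in \cite{Bare}. Blecher and Magajna \cite{BM2} answered with commutative algebras for which the theorems of Tomiyama and Sakai fail. They also recorded what was known to survive, namely the module property and weak* continuity for multiplication by elements of the diagonal. Blecher and Neal \cite{BN} then began a systematic study of projections that are merely contractive and real positive. The main questions, as formulated in \cite[Section 1]{Bsur}, are whether such a projection is a conditional expectation, and whether its range is a (Jordan) operator algebra. A closely related question is whether the kernel meets the Jordan algebra generated by the range in an ideal (see Remark 3 after \cite[Theorem 4.10]{BN}). Positive answers were obtained when the range is selfadjoint, and when the relevant part of the kernel is densely spanned by real positive elements \cite[Theorems 4.10--4.13]{BN}.

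We show that the failure of the classical theorems is confined to algebras with a degenerate diagonal. No assumption on the kernel is made. The following statement collects the main cases of our results.

\begin{theorem} \label{summary}
\begin{itemize}
\item[(1)] Let $B$ be an approximately unital operator algebra of one of the following kinds:
\begin{itemize}
\item[--] $B$ is prime and contains a nonscalar selfadjoint element;
\item[--] $B$ lies in a von Neumann algebra and contains one of its masas;
\item[--] $B$ is unital and $\Delta(B)$ has no character.
\end{itemize}
Then every contractive projection onto $B$, from an operator algebra containing $B$ as a subalgebra, is a $B$-bimodule map. If $B$ is a dual Banach space then it is isometrically and weak* homeomorphically isomorphic to a weak* closed operator algebra.
\item[(2)] Let $P$ be a real positive contractive projection on a unital Jordan operator algebra $A$. Suppose that no quotient of the $JC^*$-algebra $P(\Delta(A))$ is $\Cdb$ or a spin factor. Then $P$ is a Jordan conditional expectation, $P(A)$ is a Jordan operator algebra in the product $P(x \circ y)$, and $P$ is a Jordan homomorphism on the Jordan algebra generated by $P(A)$.
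\item[(3)] Every unital $JC^*$-algebra which does have such a quotient lies unitally in the range of a unital contractive projection that is not a Jordan conditional expectation.
\item[(4)] A real positive $2$-contractive projection $P$ on an approximately unital operator algebra is a conditional expectation, and its range is an operator algebra in the product $P(xy)$.
\end{itemize}
\end{theorem}

Item (1) comes from a theorem with no hypothesis on the diagonal. A contractive projection onto any approximately unital subalgebra $B$ is a bimodule map over the {\em ideal} generated by the commutators $db-bd$, for $d \in \Delta(B)$ and $b \in B$. This ideal is zero in the examples of \cite{BM2}, whereas in a prime algebra a single nonzero commutator is enough to control all of $B$.

\bigskip

The paper is organized as follows. Section 2 treats projections onto subalgebras. Section 3 reduces real positive projections to faithful unital ones, and proves (4) together with a Jordan version of it. Section 4 proves (2), for approximately unital algebras. In Section 5 we obtain Sakai's theorem in both the associative and the Jordan setting. Section 6 proves (3), and shows that primeness alone is not enough in (1).

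We finish the introduction with notation and background. General references are \cite{BLM,Pau} for operator algebras, \cite{BW} for Jordan operator algebras, and \cite{HS} for their selfadjoint counterparts. Identities have norm one, and {\em approximately unital} means having a (Jordan) contractive approximate identity. Algebras are identified up to isometric isomorphism. Orthogonal projections are written in lower case. We write $\oa(S)$ and $\joa(S)$ for the closed algebra and the closed Jordan algebra generated by $S$. The bidual $A^{**}$ is a weak* closed (Jordan) subalgebra of the bidual of any $C^*$-algebra containing $A$. It is unital if $A$ is approximately unital, and its diagonal is weak* closed. A map is {\em $2$-contractive} if its entrywise action on $2 \times 2$ matrices is contractive.

An operator $a$ is {\em real positive} if $a + a^* \geq 0$, and a linear map is real positive if it preserves this property. Unital contractions are real positive. A real positive map between approximately unital Jordan operator algebras has a real positive second adjoint, and it restricts to a positive map between the diagonals \cite[Section 2]{BN}. We also use the following facts.
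\begin{itemize}
\item[(F1)] If $T$ is real positive on a unital Jordan operator algebra $A$, and $e \in A$ is a projection with $T(e) = T(1)$, then $T(a) = T(eae)$ for $a \in A$ \cite[Lemma 2.8]{BN}.
\item[(F2)] If a unital contraction $T$ on such an algebra fixes a projection $e$, then $T(a \circ e) = T(a) \circ e$ and $T(eae) = eT(a)e$ (see \cite[Lemma 2.9]{BN}, proved in \cite{Bsur}).
\item[(F3)] A contractive projection of a unital operator algebra onto a subalgebra $B$ containing $1$ is a $\Delta(B)$-bimodule map. This is the remark after \cite[Corollary 3.6]{BM2}, where it is credited to Arazy.
\item[(F4)] The quotient of an operator algebra by a closed ideal is an operator algebra \cite[Section 2.3]{BLM}.
\item[(F5)] An operator algebra with a Banach space predual and a separately weak* continuous product is isometrically and weak* homeomorphically isomorphic to a weak* closed operator algebra. This is due to Le Merdy \cite{LM}; see \cite[Proposition 3.4]{BM2}.
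\end{itemize}

Let $P$ be a bounded projection with range $X$ and kernel $K$. We call $P$ a {\em conditional expectation} if $XK + KX \subset K$, that is, if
$$P(aP(b)) = P(P(a)P(b)) = P(P(a)b)$$
for all $a,b$. When $X$ is a subalgebra this says that $P$ is an $X$-bimodule map. We call $P$ a {\em Jordan conditional expectation} if $X \circ K \subset K$. The {\em $P$-product} on $X$ is $P(xy)$ or $P(x \circ y)$, according to context.

If $P$ is a contractive conditional expectation then $K \cap \oa(X)$ is a closed ideal in $\oa(X)$, and the quotient is isometrically isomorphic to $X$ with the $P$-product. So $X$ is an operator algebra by (F4). It is approximately unital if the domain is, since $P$ carries a contractive approximate identity to another. The last observation applies to Jordan conditional expectations too.

Our identities will all be proved by means of the following classical principle.

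\begin{lemma} \label{zero}
Let $X$ be a complex Banach space.
\begin{itemize}
\item[(1)] If $T \in B(X)$ and $\| I + \epsilon T \| \leq 1 + C |\epsilon|^2$ for a constant $C$ and all $\epsilon \in \Cdb$, then $T = 0$.
\item[(2)] If $T : X \to X$ is a continuous homogeneous polynomial of degree one or two, and $\varphi(T(x)) = 0$ whenever $x \in X$, $\varphi \in X^*$ and $\| x \| = \| \varphi \| = \varphi(x) = 1$, then $T = 0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), $\| \exp(\lambda T) \| = \lim_n \| (I + \lambda T/n)^n \| \leq 1$ for all $\lambda \in \Cdb$, so Liouville's theorem applies. Item (2) is due to Bohnenblust and Karlin \cite{BK} for linear maps and to Harris \cite{Har} for polynomials.
\end{proof}

\section{Projections onto subalgebras}

The usual proof of Tomiyama's theorem uses the $C^*$-identity to compare a first order change in the range with a second order change in the domain (see \cite[Section 3]{BM1}). The next lemma does the same with the parallelogram law, and reaches elements whose adjoints need not lie in the algebra.

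\begin{lemma} \label{offdiag}
Let $P$ be a unital contractive projection on a unital operator algebra $A$, with range $X$ and kernel $K$. Let $e \in A$ be a projection and put $f = 1-e$. Suppose that $P$ commutes with left and right multiplication by $e$. Then $Kx + xK \subset K$ for all $x \in eXf + fXe$.
\end{lemma}

\begin{proof}
We may interchange $e$ and $f$, and we may pass to the opposite algebra. So it suffices to show that $P(ay) = 0$ whenever $y \in Xe$ and $a = af \in K$. Assume that $a$ and $y$ are contractions. Let $g = (1+f)^{-1/2}$, a linear combination of $e$ and $f$. For $\epsilon \in \Cdb$ put
$$w = g \, \big( (1+\epsilon a) y + (1-\epsilon a) f \big) \in A .$$
Since $yf = 0$ and $af = a$,
\begin{align*}
ww^* &\leq g \big( (1+\epsilon a)(1+\epsilon a)^* + (1-\epsilon a) f (1-\epsilon a)^* \big) g \\
&= g \, (1 + f + 2|\epsilon|^2 aa^*) \, g \; \leq \; 1 + 2|\epsilon|^2 .
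\end{align*}
Now $P(w) = g(y' + f)$, where $y' = y + \epsilon P(ay) \in Xe$. As $P$ is contractive we get $g(y'y'^* + f)g \leq 1 + 2|\epsilon|^2$. Therefore
$$y'y'^* \leq (1+2|\epsilon|^2)(1+f) - f \leq 1 + 4|\epsilon|^2 .$$
By Lemma \ref{zero} (1), the operator $y \mapsto P(ay)$ on $Xe$ is zero.
\end{proof}

Let $B$ be an approximately unital operator algebra. Write $B^\sharp$ for the weak* closed subalgebra of $B^{**}$ generated by the projections $e \in B^{**}$ and the corners $eB^{**}(1-e)$. Write $J_B$ for the weak* closed ideal of $B^{**}$ generated by the commutators $[d,b] = db-bd$, for $d \in \Delta(B^{**})$ and $b \in B^{**}$.

\begin{lemma} \label{ideal}
$\Delta(B^{**}) + J_B \subset B^\sharp$.
\end{lemma}

\begin{proof}
The von Neumann algebra $\Delta(B^{**})$ is the closed span of its projections, so it lies in $B^\sharp$. Let $S$ be the linear span of all the corners $eB^{**}f$, where $f = 1-e$. For $b, c \in B^{**}$ we have
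$$b \, (ecf) = e(bec)f + (fbe)(ecf) .$$
Thus $B^{**}S \subset S + SS$, and similarly $SB^{**} \subset S + SS$. Hence the algebra generated by $S$ is an ideal. It contains $[e,b] = ebf - fbe$ for every projection $e$, so its weak* closure contains $J_B$.
\end{proof}

We say that $B$ is {\em diagonally rich} if $B^\sharp$ contains a left ideal $\mathcal L$ and a right ideal $\mathcal R$ of $B^{**}$ such that $b \mathcal L \neq 0$ and $\mathcal R b \neq 0$ for every nonzero $b \in B$. This depends only on the Banach algebra $B$, since the projections in $B^{**}$ are its contractive idempotents.

\begin{theorem} \label{tomiyama}
Let $P$ be a contractive projection of an operator algebra $A$ onto an approximately unital subalgebra $B$. Then
\begin{equation} \label{module}
P^{**}(ab) = P^{**}(a) \, b, \qquad P^{**}(ba) = b \, P^{**}(a), \qquad a \in A^{**}, \ b \in B^\sharp .
\end{equation}
In particular this holds for all $b \in J_B$. If $B$ is diagonally rich then $P$ is a conditional expectation.
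\end{theorem}

\begin{proof}
Write $P$ for $P^{**}$ too, and let $q$ be the identity of $B^{**}$. If $a \in A^{**}$ satisfies $aq = 0$ or $qa = 0$, then
$$\| q + \epsilon P(a) \|^2 \leq \| q + \epsilon a \|^2 \leq 1 + |\epsilon|^2 \| a \|^2 .$$
Applying Lemma \ref{zero} (1) to left multiplication by $P(a)$ on $B^{**}$ gives $P(a) = 0$. So $P(a) = P(qaq)$ for every $a \in A^{**}$, and it suffices to prove (\ref{module}) for $a \in qA^{**}q$. On that algebra $P$ is unital. The elements $b \in B^{**}$ for which both identities hold form a weak* closed subalgebra. It contains the projections by (F3), and then it contains the corners by Lemma \ref{offdiag}. This proves (\ref{module}).

Suppose that $B$ is diagonally rich, and let $a \in A$, $b \in B$ and $c \in \mathcal L$. Both $c$ and $bc$ lie in $B^\sharp$, so
$$P(ab) \, c = P(abc) = P(a) \, bc .$$
Thus $(P(ab) - P(a)b) \mathcal L = 0$, whence $P(ab) = P(a)b$. The other identity follows in the same way using $\mathcal R$.
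\end{proof}

\begin{proposition} \label{rich}
An approximately unital operator algebra $B$ is diagonally rich in each of the following cases.
\begin{itemize}
\item[(1)] $B$ is prime, and some nonzero real positive element of $B$ is a left or right zero divisor. This holds if $B$ is prime and has a nonscalar selfadjoint element.
\item[(2)] $B$ is a subalgebra of a von Neumann algebra $W$ and contains a masa of $W$.
\item[(3)] $\Delta(B^{**})$ has no character. This holds if $B$ is unital and $\Delta(B)$ has no character, and it holds if $B = M_n(C)$ with $n \geq 2$ and $C$ approximately unital.
\item[(4)] $B$ is a $C^*$-algebra or a uniform algebra.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $x \neq 0$ be real positive, and say that $yx = 0$ with $0 \neq y \in B$; the other case is symmetric. The support projection $p \in B^{**}$ of $x$ satisfies $px = x$ and is a weak* limit of polynomials in $x$ without constant term (see \cite[Section 3]{BBS}). So $yp = 0$. Since $B$ is prime there is $c \in B$ with $w = xcy \neq 0$, and $w = [p,w] \in J_B$. For nonzero $b \in B$ primeness gives $bBw \neq 0$ and $wBb \neq 0$. So we may take $\mathcal L = \mathcal R = J_B$.

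Suppose that $h \in B$ is selfadjoint and nonscalar. Then either $C^*(h) \subset B$ contains two nonzero positive elements with product zero, or $h$ is a multiple of a nonzero projection that is not an identity for $B$. Such a projection is a zero divisor.

(2) Let $W$ act on $H$, let $\mathcal C \subset B$ be the masa, and let $J \subset J_B$ be the ideal of $B$ generated by $[\mathcal C,B]$. The closed span of $JH$ is invariant under $W'$ and under $\mathcal C$. So the projection $p$ onto $(JH)^\perp$ lies in $W \cap \mathcal C' = \mathcal C$. Let $b \in B$. Since $pJ = 0$, the operator $pbp$ commutes with $\mathcal C$, and hence lies in $\mathcal C$. Also $(1-p)bp = (1-p)[b,p] \in J$. Thus $Bp \subset B^\sharp$, and so $\mathcal L = J_B + B^{**}p \subset B^\sharp$. If $b \in B$ and $b \mathcal L = 0$, then $b$ vanishes on $JH$ and on $pH$, so $b = 0$. The ideal $\mathcal R$ is constructed symmetrically.

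(3) The commutators in $\Delta(B^{**})$ generate it as a closed ideal, so $J_B = B^{**}$. For the two examples, note that a character would restrict to a character of $\Delta(B)$, or of $M_n$.

(4) For a $C^*$-algebra, $B^\sharp = B^{**}$. For a uniform algebra, each Choquet boundary point is an intersection of peak sets, so its characteristic function is a projection in $B^{**}$. These projections span an ideal of $B^{**}$, which serves for $\mathcal L$ and $\mathcal R$.
\end{proof}

{\bf Remark.} Case (2) includes nest algebras, CSL algebras, and nest subalgebras of von Neumann algebras, and no weak* continuity is required of $P$. When $W = B(H)$ and $B \subset A$ completely isometrically, one could instead combine Smith's argument for automatic complete boundedness \cite{Smi} with the completely contractive theorem. Case (4) is included to show that Theorem \ref{tomiyama} contains the two cases in which the result was already familiar.

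\bigskip

Lemma \ref{offdiag} also applies when the range is not a subalgebra.

\begin{theorem} \label{nochar}
Let $P$ be a contractive projection on a unital operator algebra $A$. Suppose that $P(A)$ contains a $C^*$-subalgebra $D$ of $A$ which contains $1$ and has no character. Then $P$ is a conditional expectation, and $P(A)$ is an operator algebra in the $P$-product.
\end{theorem}

\begin{proof}
Pass to biduals, and let $X$ and $K$ be the range and kernel. The von Neumann algebra $D^{**} \subset X$ has no abelian summand. So it has a unital $*$-subalgebra $F$ isomorphic to $M_2$, $M_3$ or $M_2 \oplus M_3$, with matrix units $e_{ij}$ say. By (F2), $P$ commutes with $a \mapsto ha + ah$ for $h \in F$. The commutator of two such maps is $a \mapsto ca - ac$, with $c = [h,k]$. Hence $P$ commutes with left and with right multiplication by each such $c$. These elements generate $F$, so $P$ is an $F$-bimodule map.

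The algebra $\{ b : bK + Kb \subset K \}$ therefore contains $F$. By Lemma \ref{offdiag} it contains $e_{ii}Xe_{jj}$ for $i \neq j$. It then contains $e_{ii}Xe_{ii} = e_{ik}(e_{kk}Xe_{ii})$, where $k \neq i$ is in the same block as $i$. So it contains $X$.
\end{proof}

\section{Real positive and $2$-contractive projections} \label{two}

In this section $P$ is a nonzero real positive contractive projection on an approximately unital Jordan operator algebra $A$. Put $M = A^{**}$, write $P$ also for $P^{**}$, and let $X$ and $K$ be its range and kernel in $M$. Let $\mathcal B$ be a $C^*$-algebra containing $M$ as a unital Jordan subalgebra, and as a subalgebra if $A$ is associative.

As in \cite{ES} we use the support projection $e$ of the normal positive map $P|_{\Delta(M)}$. Thus $1-e$ is the largest projection in $\Delta(M) \cap K$, and $K$ contains no nonzero positive element of $e\Delta(M)e$. By (F1), $P(a) = P(eae)$ for $a \in M$. Set
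$$N = eMe, \qquad Y = eXe, \qquad E(a) = eP(a)e, \qquad D_P = P(\Delta(M)) .$$

\begin{lemma} \label{support}
\begin{itemize}
\item[(1)] $PE = P$ and $E(1) = e$. The restriction of $E$ to $N$ is a unital contractive projection with range $Y$ and kernel $K \cap N$. The map $x \mapsto exe$ is an isometry of $X$ onto $Y$.
\item[(2)] If $a \in M$, $x \in X$ and $y = exe$, then
$$P(a \circ x) = P(eae \circ y), \qquad P(xax) = P(y \, (eae) \, y) .$$
\item[(3)] $eD_Pe$ is a weak* closed unital Jordan $*$-subalgebra of $\Delta(N)$, and $d \mapsto ede$ is a Jordan $*$-isomorphism onto it from $D_P$ with the $P$-product.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $P(E(a)) = P(P(a)) = P(a)$. In particular the positive element $e - eP(1)e$ lies in $K$, so it is zero. The rest follows, the inverse of $x \mapsto exe$ being $P|_Y$.

(2) If $a = eae$ then both formulas follow from $P = P(e \cdot e)$. It remains to show that $P(a \circ x) = P(xax) = 0$ if $eae = 0$. Let $x \in X$ and $\varphi \in X^*$ satisfy $\| x \| = \| \varphi \| = \varphi(x) = 1$. Extend $\varphi P$ to a norm one functional on $\mathcal B$, and write this as $\langle \pi(\cdot) \xi, \eta \rangle$ for a $*$-representation $\pi$ and unit vectors $\xi, \eta$. Since
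$$\langle \pi(x)\xi, \eta \rangle = \langle \pi(exe)\xi, \eta \rangle = 1,$$
the vectors $\xi$ and $\eta$ lie in the range of $\pi(e)$, and $\pi(x)\xi = \eta$ and $\pi(x)^*\eta = \xi$. Hence for all $a \in M$,
\begin{equation} \label{coeff}
\begin{split}
\langle \pi(ax)\xi,\eta \rangle = \langle \pi(a)\eta,\eta \rangle, &\qquad
\langle \pi(xa)\xi,\eta \rangle = \langle \pi(a)\xi,\xi \rangle, \\
\langle \pi(xax)\xi,\eta \rangle &= \langle \pi(a)\eta,\xi \rangle .
\end{split}
\end{equation}
If $eae = 0$ then the right sides vanish. Now apply Lemma \ref{zero} (2) to the maps $x \mapsto P(a \circ x)$ and $x \mapsto P(xax)$ on $X$.

(3) The space $eD_Pe = E(\Delta(N))$ is the fixed point set of a normal unital positive projection. If $h$ is a selfadjoint element of it then $E(h^2) - h^2 \geq 0$ by Kadison's inequality. This element lies in $K \cap N$, so it is zero. Thus $eD_Pe$ is a Jordan $*$-subalgebra. Finally, (2) gives $eP(d^2)e = E((ede)^2) = (ede)^2$ for $d \in D_P$.
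\end{proof}

\begin{lemma} \label{criterion}
Suppose that $a \circ x \in K$ and $xax \in K$ for all $a \in K$ and $x \in X$. Then $\joa(X) \circ K \subset K$. Consequently $\Ker(P) \cap \joa(P(A))$ is a Jordan ideal in $\joa(P(A))$, and $P$ is a Jordan homomorphism from $\joa(P(A))$ onto $P(A)$ with the $P$-product.
\end{lemma}

\begin{proof}
Let $T_b$ be Jordan multiplication by $b$. Since $x^2 \circ a = 2x \circ (x \circ a) - xax$, the space $K$ is invariant under $T_x$ and $T_{x^2}$, and so under $T_{x \circ y}$, for $x,y \in X$. Every Jordan monomial of degree at least three has the form $(a \circ b) \circ c$. The linearized Jordan identity \cite[Chapter I]{Jac} reads
$$T_{(a \circ b) \circ c} = T_{a \circ b} T_c + T_{b \circ c} T_a + T_{c \circ a} T_b - T_a T_c T_b - T_b T_c T_a .$$
By induction on the degree, $K$ is invariant under $T_w$ for every Jordan monomial $w$ in elements of $X$. The assertions follow.
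\end{proof}

The next theorem was known for completely contractive, real completely positive projections (see \cite[Theorem 2.5]{BNp} and \cite[Corollaries 4.17 and 4.18]{BN}). Those proofs extend $P$ to the injective envelope, which is not available here.

\begin{theorem} \label{level2}
Let $P$ be a real positive $2$-contractive projection on an approximately unital Jordan operator algebra $A$. Then $P$ is a Jordan conditional expectation, and the conclusions of Lemma {\rm \ref{criterion}} hold. If $A$ is an operator algebra then $P$ is a conditional expectation, and $P(A)$ is an approximately unital operator algebra in the product $P(xy)$.
\end{theorem}

\begin{proof}
The second adjoint of $P$ is again $2$-contractive. Take $x, \varphi, \pi, \xi, \eta$ as in the proof of Lemma \ref{support} (2), and let $H_0$ be the span of $\xi$ and $\eta$. For $a \in M$ let $\Psi(a)$ be the compression of $\pi(P(a))$ to $H_0$. Then $\Psi$ is unital, because $eP(1)e = e$. It is $2$-contractive and $\dim H_0 \leq 2$, so it is completely contractive by Smith's lemma \cite[Proposition 8.11]{Pau}. By the theorems of Arveson and Stinespring, $\Psi$ is the compression to $H_0$ of a $*$-representation $\rho$ of $\mathcal B$ on a larger space.

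We have $\langle \rho(a)\xi,\eta \rangle = \varphi(P(a))$ for $a \in M$. In particular $\langle \rho(x)\xi,\eta \rangle = 1$, so (\ref{coeff}) holds with $\rho$ in place of $\pi$. If $a \in K$ then $\Psi(a) = 0$, and the right sides of (\ref{coeff}) vanish. Lemma \ref{zero} (2) now gives $P(a \circ x) = P(xax) = 0$ for all $x \in X$. In the associative case it gives $P(ax) = P(xa) = 0$.
\end{proof}

{\bf Remark.} If $A$ is not associative, Theorem \ref{level2} identifies $P(A)$ isometrically with a quotient of a Jordan operator algebra. We do not claim that this quotient is always a Jordan operator algebra.

\section{The Effros--St{\o}rmer theorem}

A {\em spin factor} is the closed complex span of $1$ and a family of at least two anticommuting symmetries. We say that a unital $JC^*$-algebra has {\em degree at least three} if none of its quotients is $\Cdb$ or a spin factor. For a $C^*$-algebra this means that there is no irreducible representation of dimension one or two. A unital $JC^*$-subalgebra of a spin factor is $\Cdb$, $\Cdb^2$ or a spin factor. So the property passes from a unital subalgebra to the whole algebra.

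By a {\em frame} in a unital Jordan operator algebra we mean a unital Jordan $*$-subalgebra isomorphic to a finite direct sum of algebras ${\rm Sym}_n$ of complex symmetric $n \times n$ matrices, with each $n \geq 3$.

\begin{lemma} \label{frame}
A weak* closed $JC^*$-algebra of degree at least three contains a frame.
\end{lemma}

\begin{proof}
We use the structure theory in \cite[Sections 5.2, 5.3, 6.1 and 6.3]{HS}. There is no summand of type I$_1$ or I$_2$, since these have $\Cdb$ or a spin factor as a quotient. By the type decomposition and the halving lemma, the algebra is a direct sum of algebras in each of which $1$ is a sum of finitely many, and at least three, orthogonal projections that are pairwise exchanged by symmetries. Each such summand contains a unital copy of some ${\rm Sym}_n$ with $n \geq 3$. Writing $n$ as a sum of threes, fours and fives, we get a unital Jordan $*$-homomorphism from ${\rm Sym}_3 \oplus {\rm Sym}_4 \oplus {\rm Sym}_5$ into each summand. The range of the direct sum of these maps is a frame.
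\end{proof}

We need a variant of Lemma \ref{offdiag} for rows and columns of length two.

\begin{lemma} \label{rows}
Let $Q$ be a unital projection on a unital operator algebra $C$. If $Q$ acts contractively on $M_{1,2}(C)$ and on $M_{2,1}(C)$, then $Q$ is a conditional expectation.
\end{lemma}

\begin{proof}
Let $a \in \Ker(Q)$ and $y \in Q(C)$ be contractions. The row
$$w = [\, (1+\epsilon a)y \; , \; 1-\epsilon a \,]$$
satisfies $ww^* \leq 2 + 2|\epsilon|^2$. Its image is $[\, y + \epsilon Q(ay) \; , \; 1 \,]$, so $\| y + \epsilon Q(ay) \|^2 \leq 1 + 2|\epsilon|^2$. By Lemma \ref{zero} (1), $Q(ay) = 0$. Using columns we get $Q(ya) = 0$.
\end{proof}

The algebraic part of the next proof follows the coordinatization method of Jacobson and Martindale \cite{Jac,Mar}. The additional point is that the norm of the Jordan algebra already contains the row and column norms of its coordinate algebra.

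\begin{proposition} \label{coord}
Let $E$ be a contractive projection on a unital Jordan operator algebra $N$, whose range $Y$ contains a frame. Then $N$ is a Jordan subalgebra of an operator algebra $R$ which it generates, and $E$ extends to a bounded conditional expectation $Q$ on $R$ such that
\begin{equation} \label{dist}
\| y \| \leq \| y + k \| , \qquad y \in Y, \ k \in \Ker(Q) .
\end{equation}
If $N$ and $\Ker(E)$ are weak* closed in $B(H)$, then $R$ and $\Ker(Q)$ are weak* closed and the inclusion of $N$ in $R$ is weak* continuous.
\end{proposition}

\begin{proof}
Let $N$ act unitally on $H$, and let $^\intercal$ be a transposition on $B(H)$. Identify $a \in N$ with $a \oplus a^\intercal$ in $W = B(H) \oplus B(H)$. The map $\tau(b \oplus c) = c^\intercal \oplus b^\intercal$ is an isometric antiautomorphism of $W$ of period two which fixes $N$ pointwise. Write $\widehat r = r + \tau(r)$ for $r \in W$.

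Let $(e_i)$ be the projections in the frame that correspond to diagonal matrix units. Write $i \sim j$ if $e_i$ and $e_j$ belong to the same summand, so that each class has at least three elements. For distinct $i \sim j$ let $s_{ij}$ correspond to the matrix with ones in the $(i,j)$ and $(j,i)$ places and zeros elsewhere. Put $e_{ii} = e_i$ and $e_{ij} = e_i s_{ij} e_j$. The relations $s_{ij}^2 = e_i + e_j$ and $2 s_{ij} \circ s_{jk} = s_{ik}$ show that the $e_{ij}$ are matrix units for a finite dimensional $C^*$-algebra $F \subset W$. Also $\tau(e_{ij}) = e_{ji}$, and $s_{ij} = e_{ij} + e_{ji}$. The frame is spanned by projections, so by (F2) the map $E$ commutes with Jordan multiplication by each of its elements.

\smallskip

{\em Step 1: off-diagonal corners.} For $i \neq j$ put $R_{ij} = e_i N e_j$. The map $r \mapsto \widehat r$ is an isometry of $R_{ij}$ onto $\{ e_i a e_j + e_j a e_i : a \in N \}$. The latter is a closed subspace of $N$, and it is invariant under $E$ since $e_i a e_j + e_j a e_i = 4 e_i \circ (e_j \circ a)$. Define $Q$ on $R_{ij}$ by $\widehat{Q(r)} = E(\widehat r)$. If $i,j,k$ are distinct then
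\begin{equation} \label{three}
\widehat{rr'} = 2 \, \widehat r \circ \widehat{r'}, \qquad r \in R_{ij}, \ r' \in R_{jk} .
\end{equation}
Hence $R_{ij}R_{jk} \subset R_{ik}$. Moreover $Q(rr') = rQ(r')$ if $r$ is a matrix unit, and $Q(rr') = Q(r)r'$ if $r'$ is one.

\smallskip

{\em Step 2: the algebra $R$.} For any $i,j$ and $r \in e_i W e_j$, call $e_{ki} r e_{jl}$ a {\em translate} of $r$ if $k \sim i$, $l \sim j$ and $k \neq l$. Since the classes have at least three elements, any two such pairs $(k,l)$ are joined by a chain of such pairs in which one index changes at a time. Each change is a multiplication by a matrix unit as in (\ref{three}). So if one translate lies in its space $R_{kl}$ then all of them do, and
$$Q(r) = e_{ik} \, Q(e_{ki} r e_{jl}) \, e_{lj}$$
is independent of $(k,l)$. For $i \neq j$ this agrees with Step 1. For $i = j$ we let $R_{ii}$ consist of the elements whose translates lie in the spaces $R_{kl}$, and we take the formula as the definition of $Q$ there.

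Then $R = \sum_{i,j} R_{ij}$ is a closed $F$-bimodule containing $F$, and $Q$ is a bounded unital $F$-bimodule projection on it. Given any $i,j,k$ there are distinct $i' \sim i$, $j' \sim j$, $k' \sim k$. So Step 1 shows that $R$ is an algebra. It is spanned by $FNF$, and so it is generated by $N$.

\smallskip

{\em Step 3: comparison with $E$.} Let $k \sim i$ with $k \neq i$. For $a \in e_i N e_i$ and $r \in R_{ii}$ we have
$$\widehat{e_{ki}a} = 2 \, s_{ki} \circ a, \qquad \widehat r = 2 \, e_i \, (s_{ki} \circ \widehat{e_{ki} r}) \, e_i .$$
The first formula shows that $a \in R_{ii}$ and $Q(a) = E(a)$. Together with Step 1, this shows that $N \subset R$ and that $Q$ extends $E$. The second formula and Step 1 show that
\begin{equation} \label{hat}
\widehat r \in N \quad \text{and} \quad E(\widehat r) = \widehat{Q(r)}, \qquad r \in R .
\end{equation}
For $y \in Y$ and $k \in \Ker(Q)$ we get $2y = E(\widehat{y+k})$, which proves (\ref{dist}).

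\smallskip

{\em Step 4: $Q$ is a conditional expectation.} Label three indices in each class by $1,2,3$. Let $v_{mn}$ be the sum over the classes of the matrix units with labels $(m,n)$, and let $C = v_{11} R v_{11}$. For $b, c \in C$ the element $w = b v_{12} + c v_{13}$ has the norm of the row $[\, b \; , \; c \,]$. It lies in $v_{11} W (1-v_{11})$, and $\tau(w)$ lies in the opposite corner. So $\| \widehat w \| = \| w \|$. The same applies to $Q(w) = Q(b)v_{12} + Q(c)v_{13}$. By (\ref{hat}),
$$\| [\, Q(b) \; , \; Q(c) \,] \| = \| E(\widehat w) \| \leq \| \widehat w \| = \| [\, b \; , \; c \,] \| .$$
Columns are treated in the same way, using $v_{21}b + v_{31}c$. By Lemma \ref{rows}, $Q|_C$ is a conditional expectation.

Let $u_i = e_{oi}$, where $o \sim i$ has the label $1$. Then $\sum_i u_i^* u_i = 1$. For $y \in Q(R)$ and $a \in \Ker(Q)$ we get
$$ya = \sum_{i,j,k} u_i^* \, (u_i y u_j^*)(u_j a u_k^*) \, u_k \in \Ker(Q),$$
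and likewise $ay \in \Ker(Q)$.

Finally, for $i \neq j$ the spaces $R_{ij}$ and $R_{ij} \cap \Ker(Q)$ consist of the $r \in e_i W e_j$ with $\widehat r \in N$, respectively with $\widehat r \in \Ker(E)$. This gives the assertions about the weak* topology.
\end{proof}

\begin{theorem} \label{es}
Let $P$ be a real positive contractive projection on an approximately unital Jordan operator algebra $A$. Suppose that $D_P = P^{**}(\Delta(A^{**}))$, with the $P$-product, has degree at least three. Then:
\begin{itemize}
\item[(1)] $P(a \circ x) = P(P(a) \circ x)$ and $P(xax) = P(xP(a)x)$, for $a \in A$ and $x \in P(A)$.
\item[(2)] $\Ker(P) \cap \joa(P(A))$ is a Jordan ideal in $\joa(P(A))$, and $P$ is a Jordan homomorphism from that algebra onto $P(A)$ with the $P$-product.
\item[(3)] With the $P$-product and its given norm, $P(A)$ is an approximately unital Jordan operator algebra.
\end{itemize}
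If $A$ is unital, the hypothesis holds whenever $P(\Delta(A))$ has degree at least three.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{two}. By Lemmas \ref{support} (3) and \ref{frame}, the range $Y$ of $E|_N$ contains a frame. Let $R$ and $Q$ be given by Proposition \ref{coord}. Let $a \in K$, $x \in X$ and $y = exe$. Then $eae \in \Ker(Q)$ and $y \in Q(R)$. So $eae \circ y$ and $y(eae)y$ lie in $\Ker(Q) \cap N \subset K$. By Lemma \ref{support} (2), $a \circ x$ and $xax$ lie in $K$. This proves (1), and Lemma \ref{criterion} gives (2).

Let $G = \oa(Y) \subset R$. Then $G_0 = G \cap \Ker(Q)$ is a closed ideal in $G$, and $G/G_0$ is an operator algebra by (F4). Define $\theta : X \to G/G_0$ by $\theta(x) = exe + G_0$. This is an isometry by Lemma \ref{support} (1) and (\ref{dist}). By Lemma \ref{support} (2) we have $eP(x^2)e = E(y^2)$, and $E(y^2) - y^2 \in G_0$. So $\theta(P(x^2)) = \theta(x)^2$. Restricting $\theta$ to $P(A)$ gives (3).

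If $A$ is unital then $P(\Delta(A))$ is a unital $JC^*$-subalgebra of $D_P$, which gives the last assertion.
\end{proof}

\section{Banach space preduals}

We now deduce duality theorems from projection theorems, as Tomiyama did for $C^*$-algebras. The same passage is made in \cite{Bare,BM1}. If $A$ has a Banach space predual $A_* \subset A^*$, then the adjoint of the inclusion is a contractive projection $P$ of $A^{**}$ onto $A$. Its kernel $K = (A_*)^\perp$ is weak* closed, and $A^{**}/K \cong A$ weak* homeomorphically. An operator $T$ on $A$ is weak* continuous if and only if $T^{**}(K) \subset K$.

\begin{theorem} \label{sakai}
Let $A$ be an approximately unital operator algebra which is a dual Banach space. Then left and right multiplication by each element of $A \cap A^\sharp$ are weak* continuous. If $A$ is diagonally rich then its product is separately weak* continuous, and $A$ is isometrically and weak* homeomorphically isomorphic to a weak* closed operator algebra.
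\end{theorem}

\begin{proof}
Apply Theorem \ref{tomiyama} to $P : A^{**} \to A$. It gives $bK + Kb \subset K$ for $b \in A \cap A^\sharp$, and for all $b \in A$ if $A$ is diagonally rich. The last assertion follows from (F5).
\end{proof}

\begin{corollary}
Let $A$ be an approximately unital operator algebra. If $M_2(A)$ is a dual Banach space, then $A$ is isometrically isomorphic to a weak* closed operator algebra.
\end{corollary}

\begin{proof}
By Proposition \ref{rich} (3) and Theorem \ref{sakai}, this is true of $M_2(A)$. A weak* cluster point of an approximate identity is then an identity. So $A$ is unital, and it is isomorphic to the weak* closed corner $e_{11} M_2(A) e_{11}$.
\end{proof}

\begin{theorem} \label{jsakai}
Let $A$ be a unital Jordan operator algebra which is a dual Banach space, and suppose that $\Delta(A)$ has degree at least three. Then $A$ is isometrically and weak* homeomorphically Jordan isomorphic to a weak* closed Jordan operator algebra.
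\end{theorem}

\begin{proof}
The projection $P : A^{**} \to A$ is unital, and $P(\Delta(A^{**})) = \Delta(A)$. By Theorem \ref{es} we have $A \circ K \subset K$. Since $K$ is weak* closed it is a Jordan ideal in $A^{**}$, and so $P$ is a Jordan homomorphism. By Lemma \ref{frame} there is a frame in $\Delta(A^{**})$, and its image under $P$ is a frame in $A$.

Apply Proposition \ref{coord} with $N = A^{**}$ and $E = P$. The weak* closed space $\Ker(Q)$ is invariant under left and right multiplication by $A$, hence by $A^{**}$, and hence by $R$. By (F4) and (F5), $R/\Ker(Q)$ may be regarded as a weak* closed operator algebra. The quotient map, restricted to $A^{**}$, is weak* continuous and annihilates $K$. So it induces a weak* continuous Jordan homomorphism $A \to R/\Ker(Q)$, which is isometric by (\ref{dist}). By the Krein--Smulian theorem this map is a weak* homeomorphism onto a weak* closed subspace.
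\end{proof}

\section{Sharpness of the hypotheses}

The first result shows that the conditions on the diagonal in Theorems \ref{nochar} and \ref{es} cannot be weakened. For $D = \Cdb$, the existence of such an example is \cite[Corollary 3.6]{BM2}.

\begin{theorem} \label{sharp}
For a unital $JC^*$-algebra $D$ the following are equivalent.
\begin{itemize}
\item[(i)] $D$ has degree at least three.
\item[(ii)] Whenever $D$ is a unital Jordan $*$-subalgebra of a Jordan operator algebra $A$, every contractive projection on $A$ whose range contains $D$ is a Jordan conditional expectation.
\end{itemize}
Similarly, a unital $C^*$-algebra $D$ has no character if and only if the conclusion of Theorem {\rm \ref{nochar}} holds for all $A$ and $P$ with $1_A \in D \subset P(A)$.
\end{theorem}

\begin{proof}
One direction of each assertion is Theorem \ref{es} or Theorem \ref{nochar}. For the converse let $\pi : D \to V$ be a quotient map, where $V$ is $\Cdb$ or a spin factor. Adjoin three further anticommuting symmetries to those spanning $V$. We obtain a spin factor $W = V \oplus S$, in which we identify $S$ with the $2 \times 2$ matrices of trace zero.

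If $z = \alpha 1 + \sum_k \beta_k s_k$ is the expansion of $z \in W$ in terms of the symmetries, put
$$|z|^2 = |\alpha|^2 + \sum_k |\beta_k|^2, \qquad \det z = \alpha^2 - \sum_k \beta_k^2 .$$
Then $z^2 = 2\alpha z - (\det z) 1$. Each $z$ lies in the span of $1$ and two anticommuting symmetries, so a computation in $M_2$ gives $\| z \|^2 = |z|^2 + (|z|^4 - |\det z|^2)^{1/2}$. Thus
\begin{equation} \label{lie}
\| z \| \leq 1 \quad \Longleftrightarrow \quad |z| \leq 1 \ \text{ and } \ 2|z|^2 \leq 1 + |\det z|^2 .
\end{equation}
For $|\lambda| = 1$ let $g_\lambda$ be the identity on $V$, and conjugation by $1 + \lambda e_{12}$ on $S$:
$$z = v + \begin{bmatrix} u & s \\ t & -u \end{bmatrix} \; \longmapsto \; g_\lambda(z) = v + \begin{bmatrix} u + \lambda t & s - 2\lambda u - \lambda^2 t \\ t & -u - \lambda t \end{bmatrix} .$$
This preserves $1$, $\alpha$ and $\det$, so it is a Jordan automorphism. Hence $W$ with the norm $\sup_\lambda \| g_\lambda(z) \|$ is a unital Jordan operator algebra $A_0$. Define $P_0(z) = v + s e_{12}$. This is a projection onto a Jordan subalgebra which every $g_\lambda$ fixes pointwise.

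To see that $P_0$ is contractive, suppose that $\| g_\lambda(z) \| \leq 1$ for all $\lambda$. Put
$$\delta = |\det z - \det P_0(z)| = |u^2 + st| .$$
Choose $\lambda$ with $|s - \lambda^2 t| = |s| + |t|$. The average of $|g_\lambda(z)|^2$ and $|g_{-\lambda}(z)|^2$ is at least
$$|v|^2 + |u|^2 + \tfrac12 (|s| + |t|)^2 \geq |P_0(z)|^2 + \delta .$$
By (\ref{lie}) we get $|P_0(z)| \leq 1$ and
$$2|P_0(z)|^2 \leq 1 + |\det z|^2 - 2\delta \leq 1 + |\det P_0(z)|^2 .$$
The last step holds because both determinants have modulus at most one. So $\| P_0(z) \| \leq 1$, by (\ref{lie}) again.

We have $P_0(e_{21}) = 0$ and $P_0(e_{12} \circ e_{21}) = \frac12$, so $P_0$ is not a Jordan conditional expectation. Take $A = D \oplus^\infty A_0$ and $P = I \oplus P_0$, and embed $D$ by $d \mapsto (d,\pi(d))$. If $D$ is a $C^*$-algebra and $V = \Cdb$, then $W = M_2$ and the $g_\lambda$ are algebra automorphisms. In that case $A$ and $P(A)$ are associative operator algebras with $D$ as a $C^*$-subalgebra.
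\end{proof}

Finally, the zero divisor in Proposition \ref{rich} (1) is needed even for simple algebras.

\begin{proposition} \label{simple}
There is a unital contractive projection of an operator algebra onto a subalgebra algebraically isomorphic to $M_2$ which is not a conditional expectation.
\end{proposition}

\begin{proof}
On $M_2$ let $\| \cdot \|$ be the usual norm and $| \cdot |$ the normalized Hilbert--Schmidt norm. Let $H$ be $M_2$ with the Hilbert space norm
$$\| \alpha 1 + y \|_H^2 = |\alpha|^2 + 144 |y|^2, \qquad {\rm tr}(y) = 0 .$$
Let $\ell_b$ and $r_b$ be left and right multiplication by $b$ on $H$. We claim that each $\ell_b$ attains its norm at a unit vector $\xi$ which is an invertible matrix with $\| \xi \| \| \xi^{-1} \| \leq 9$.

For scalar $b$ take $\xi = 1$. Otherwise we may assume that $b = \lambda 1 + x$ with ${\rm tr}(x) = 0$ and $|x| = 1$. For a unit vector $\xi = \alpha 1 + y$ we have $\| xy \|_H \leq 12 \| x \| \, |y| \leq \sqrt2$. So
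$$\| b\xi \|_H \leq |\lambda| + 12 |\alpha| + \sqrt2 .$$
Computing $\langle b\zeta,\zeta \rangle$ for $\zeta = (1 + \omega x/12)/\sqrt2$, with a suitable unimodular $\omega$, gives $\| \ell_b \| \geq |\lambda| + 6 - \sqrt2$. So a norming vector has $|\alpha| > 1/4$. Also $\| y \| \leq \sqrt2/12 < 1/8$, and the claim follows.

Let $A = M_2 \times M_2$ with product $(b,m)(b',m') = (bb', bm' + mb')$. Norm it by the direct sum of the representations
$$\pi_c(b,m) = \begin{bmatrix} \ell_b & \ell_m r_c \\ 0 & \ell_b \end{bmatrix}, \qquad c \in M_2, \ \| c \| \leq 18 .$$
Define $P(b,m) = (b + m e_{12}, 0)$. Given $(b,m)$, choose $\xi$ as in the claim for $b + m e_{12}$, and a unit vector $\eta$ with $\langle (b + m e_{12})\xi, \eta \rangle = \| P(b,m) \|$. With $c = 2\xi^{-1} e_{12} \xi$ we get
$$\| P(b,m) \| = \tfrac12 \langle \pi_c(b,m)(\xi \oplus \xi), \eta \oplus \eta \rangle \leq \| (b,m) \| .$$
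So $P$ is a unital contractive projection onto $M_2 \times \{ 0 \}$. But $P((0,1)(b,0)) = (b e_{12}, 0)$, whereas $P(0,1)(b,0) = (e_{12} b, 0)$.
\end{proof}

\end{document}
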